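# Bing–Whitehead doubles of arbitrary links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine proved that the all-positive Whitehead double of an iterated Bing double of $L$ is not smoothly slice when $L$ is the Hopf link or a knot with $\tau>0$. We prove a criterion for arbitrary links that contains both cases. It allows Bing and Whitehead doubling in any order, and it excludes null-homologous slice disks in every negative-definite 4-manifold. For a suitable clasp sign, the same conclusion holds for every nontrivial pure braid closure, every non-split alternating link with at least two components, and every link in which an unknotted component has nonzero linking number with another component.

## 1. Introduction

Everything is smooth and oriented. We write $B(L)$ and $Wh_\pm(L)$ for the untwisted Bing and Whitehead doubles of all components of $L$. We write $O$ for the unknot, $T$ for the right-handed trefoil, $\bar L$ for the mirror of $L$, and $S^3_r(L)$ for $r$-surgery on every component of $L$.

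### Previous results

Levine [L1] proved that $Wh_+(L')$ is not slice if $L'$ is a partially iterated Bing double of

1. a knot $K$ with $\tau(K)>0$, or
2. the Hopf link.

Case 1 without Bing doubling is due to Hedden [He]. Case 2 includes the Whitehead double of the Borromean rings. Levine's proof also works in $\mathbb Z/2$-homology balls and allows further positive Whitehead doubling.

To my knowledge this is still the best result on mixed Bing–Whitehead doubles. See [KS, §2] for the current status of the Borromean case. In related work, Cavallo and Collari [CC] studied slice-torus invariants of Whitehead doubles of links. Gorsky, Lidman, Liu and Moore [GLLM] related triple linking numbers to correction terms of surgeries.

### New results

A *positive double* of $L$ is any link obtained from $L$ by finitely many moves, each replacing one component by its Bing double or its positive Whitehead double.

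A link is *negatively slice* if it bounds disjoint disks in a compact 4-manifold $X$ with $\partial X=S^3$ and $b^+(X)=0$, each disk being zero in $H_2(X,\partial X;\mathbb Q)$. This is a variant of $0$-negativity [CHH]. A link that is slice in $B^4$, or in any rational homology ball, is negatively slice.

A *fusion* of an oriented $n$-component link $L$ is a knot obtained from it by $n-1$ oriented band moves. Put $\operatorname{lk}(L)=\sum_{i<j}\operatorname{lk}(L_i,L_j)$.

**Theorem 1.** *Suppose that some sublink $L_0\subset L$, with some orientation, has a fusion $K$ with*
$$\tau(K)>\operatorname{lk}(L_0).$$
*Then no positive double of $L$ is negatively slice.*

For a knot the hypothesis is $\tau(K)>0$. The Hopf link, oriented so that $\operatorname{lk}=-1$, has the unknot as a fusion, and $0>-1$. So Theorem 1 contains both parts of Levine's theorem, with a stronger conclusion.

**Theorem 2.** *Suppose that $L$ has a sublink of one of the following kinds:*

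* *(i) the closure of a nontrivial pure braid;*
* *(ii) a non-split alternating, or more generally homogeneous, link with at least two components;*
* *(iii) a two-component link with nonzero linking number and at least one unknotted component.*

*Then, for at least one of $L$ and $\bar L$, no positive double is negatively slice. In particular, there is a sign $\epsilon$ such that no link obtained from $L$ by Bing doublings and $\epsilon$-Whitehead doublings is slice.*

For example, if $L$ is the closure of a pure braid, then $Wh_+(L)$ and $Wh_-(L)$ are both slice if and only if the braid is trivial. If $L$ is a non-split alternating two-component link with linking number zero, then $Wh_\pm(L)$ are topologically slice [Fr], and at least one of them is not smoothly slice.

**Theorem 3.** *If $L$ has a three-component Brunnian sublink with $\bar\mu(123)\neq0$, then neither $Wh_+(L)$ nor $Wh_-(L)$ is slice.*

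For Levine's links we settle negative sliceness for every choice of signs.

**Corollary 4.** *Let $L$ be a partially iterated Bing double of the Hopf link or of a knot with $\tau>0$. A Whitehead double of $L$ is negatively slice if and only if at least one of its clasps is negative.*

We do not decide whether the mixed-sign doubles are slice in $B^4$, and we give no obstruction to topological sliceness.

The proofs of Theorems 1 and 2 use the correction term
$$\omega(L)=d\big(S^3_1(Wh_+(L))\big).$$
In §3 we show that this one number obstructs all positive doubles of $L$. In §4 we bound it using any fusion of $L$.

## 2. Quoted results

Heegaard Floer homology has $\mathbb Z/2$ coefficients except in §6. Homology spheres are integral.

**(F1)** The correction term $d$ is additive, and $d(-Y)=-d(Y)$. If there is a cobordism with $b^+=0$ from a homology sphere $Y_0$ to a homology sphere $Y_1$, then $d(Y_0)\le d(Y_1)$ [OS, §§4, 9]. The same holds for the correction term $d_{\mathbb Q}$ defined with rational coefficients.

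**(F2)** For a knot $K\subset S^3$,
$$d(S^3_1(K))=-2V_0(K),\qquad d_{-1/2}(S^3_0(K))=-\tfrac12+2V_0(\bar K)$$
([OS, §4], [NW]). If $\tau(K)>0$, then $V_0(K)>0$ [HW].

**(F3)** Let $M$ be a closed 3-manifold with $H_1(M)=\mathbb Z$. For a homology sphere $Y$, $d_{-1/2}(M\#Y)=d_{-1/2}(M)+d(Y)$. If $M=\partial X$ with $b_1(X)=b^+(X)=0$, then $d_{-1/2}(M)\ge-\frac12$ ([OS, §9], [LR, §4]).

Let $R_1\cup R_2\cup R_3$ be the Borromean rings. As in [L1], let $D_{J_1,s_1}(J_2,s_2)$ be the image of $R_3$ after $s_i$-twisted infection by $J_i$ along $R_i$, for $i=1,2$. This knot has genus at most one. The $t$-twisted positive Whitehead double is $Wh_+(K,t)=D_{O,-1}(K,t)$, and $T=D_{O,-1}(O,-1)$.

Let $\mathcal G$ be the set of genus-one knots with $\tau=1$.

**(F4)** If $s_1<2\tau(J_1)$ and $s_2<2\tau(J_2)$, then $D_{J_1,s_1}(J_2,s_2)\in\mathcal G$ (Levine [L2]).

**(F5)** Every knot in $\mathcal G$ is $\nu^+$-equivalent to $T$. Thus $V_0(J\#{-J'})=0$ for all $J,J'\in\mathcal G$ (Sato [Sa, Theorem 1.2]).

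Together, (F2) and (F4) give
$$t<2\tau(K)\quad\Longrightarrow\quad d\big(S^3_1(Wh_+(K,t))\big)<0.\tag{1}$$

Other results are stated where they are used.

## 3. One invariant for all positive doubles

Let $C\subset Y$ be a framed knot, with meridian $m$ and framing curve $l$. Let $J\subset S^3$ be a knot, with exterior $E_J$, meridian $\mu_J$ and longitude $\lambda_J$. Define
$$Y(C;J,s)=(Y\setminus\nu C)\cup E_J,\qquad l=\mu_J,\quad m=\lambda_J+s\mu_J .$$
We call this *inserting $(J,s)$ at $C$*, and we omit $s$ when $s=0$. Three cases matter:

* Inserting $(O,-k)$ is $1/k$-surgery.
* Inserting $(J,s)$ at a $0$-framed unknot is $s$-twisted infection.
* Inserting $(J,0)$ takes homology spheres to homology spheres.

Reversing the orientation of $C$ replaces $J$ by its reverse. This will not matter, since $\mathcal G$ is closed under reversal. Links in $S^3$ are $0$-framed unless stated otherwise.

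The next lemma is in the spirit of [KP] and [HKMP].

**Lemma 5.** *If $Y$ is a homology sphere and $J,J'\in\mathcal G$, then $d(Y(C;J))=d(Y(C;J'))$.*

*Proof.* Put $N=Y\setminus\nu C$, and identify $\partial N$, $\partial E_J$ and $\partial E_{J'}$ with one torus by the gluing maps. Take the product of this torus with a hexagon. Attach $N\times I$, $E_J\times I$ and $E_{J'}\times I$ over three alternate sides of the hexagon. The resulting 4-manifold $X$ has
$$\partial X=Y(C;J')\sqcup-Y(C;J)\sqcup M,\qquad M=E_J\cup-E_{J'}=S^3_0(J\#{-J'}).$$
By (F2) and (F5), $d_{-1/2}(M)=-\frac12$.

The manifold $X$ is homotopy equivalent to the union of $N$, $E_J$ and $E_{J'}$ along the torus. Hence $H_*(X,Y(C;J))\cong H_*(E_{J'},\partial E_{J'})$. It follows that $H_1(X)=0$ and that $H_2(X)\cong\mathbb Z$ is generated by a union of Seifert surfaces for $J$ and $J'$. This surface lies in $M$, so the intersection form is zero.

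Delete neighbourhoods of two arcs joining the three boundary components. This changes neither $H_1$ nor the intersection form, and the boundary becomes the connected sum. Now (F3) gives
$$-\tfrac12+d(Y(C;J'))-d(Y(C;J))\ge-\tfrac12 .$$
Exchanging $J$ and $J'$ gives the opposite inequality. ∎

**Proposition 6.** *Let $L'$ be a positive double of $L$ in which every component of $L$ has been doubled at least once. Let $Y'$ be obtained by surgery on $L'$ with any coefficients $1/k_j$, where $k_j\ge1$. Then*
$$d(Y')=d\big(S^3(L;T,\dots,T)\big)=\omega(L).$$

*Proof.* The Bing double of a framed knot $C$ is the image of $R_1\cup R_2$ under an identification of the solid torus $S^3\setminus\nu R_3$ with $\nu C$. This identification sends $\lambda_{R_3}$ to $m$ and $\mu_{R_3}$ to $l$. Inserting $(J_i,s_i)$ at $R_i$, for $i=1,2$, turns this solid torus into the exterior of $D_{J_1,s_1}(J_2,s_2)$. The meridian and longitude of $R_3$ are unchanged, since all linking numbers vanish. Therefore:

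(a) Inserting $(J_1,s_1)$ and $(J_2,s_2)$ at the components of $B(C)$ is the same as inserting $(D_{J_1,s_1}(J_2,s_2),0)$ at $C$.

The positive Whitehead pattern is obtained from the Bing pattern by blowing down one component with framing $+1$, that is, by inserting $(O,-1)$. So (a) gives:

(b) Inserting $(J,s)$ at $Wh_+(C)$ is the same as inserting $(D_{O,-1}(J,s),0)$ at $C$.

The manifold $Y'$ is obtained by inserting the pairs $(O,-k_j)$, which satisfy $s<2\tau(J)$. Undo the doublings one at a time using (a) and (b). By (F4), each new pair has the form $(J,0)$ with $J\in\mathcal G$, so it again satisfies $s<2\tau(J)$.

At the end, $Y'=S^3(L;J_1,\dots,J_n)$ with every $J_i\in\mathcal G$. By Lemma 5 we may replace the $J_i$ by $T$, one at a time, without changing $d$. This proves the first equality. The second is the special case $L'=Wh_+(L)$, $k_j=1$. ∎

**Proposition 7.** *If $\omega(L_0)<0$ for a sublink $L_0\subset L$, then no positive double of $L$ is negatively slice.*

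*Proof.* Negative sliceness passes to sublinks, so assume $L_0=L$. Suppose that a positive double $L'$ is negatively slice in $X$.

Each slice disk $\Delta$ is rationally null-homologous, so its neighbourhood $\Delta\times D^2$ induces the zero framing on $\partial\Delta$. The Whitehead pattern is unknotted in $\partial(\Delta\times D^2)$, so it bounds a disk in $\Delta\times D^2$. This disk is again rationally null-homologous. Hence $L''=Wh_+(L')$ is negatively slice in $X$.

We now use a standard blow-down argument; compare [CG, CHH]. Attach $(+1)$-framed 2-handles along the $k$ components of $L''$. The result has $b^+=k$. The slice disks and the cores form $k$ disjoint spheres of square $+1$. Blowing these down gives a manifold with $b^+=0$ and boundary $S^3_1(L'')$. By Proposition 6 and (F1), $\omega(L)=d(S^3_1(L''))\ge0$, a contradiction. ∎

## 4. The fusion inequality

**Proposition 8.** *If $K$ is a fusion of the oriented link $L$, and $t=2\operatorname{lk}(L)$, then*
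$$\omega(L)\le d\big(S^3_1(Wh_+(K,t))\big).$$

Let $L$ have $n$ components. Write $B(L_i)=A_i\cup A_i'$, and let $A\cup A'$ be the Bing double of $K$ with framing $t$. All linking numbers in $B(L)$ and in $A\cup A'$ vanish. We first Bing double the fusion cobordism.

**Lemma 9.** *There are disjoint connected planar surfaces $F,F'\subset S^3\times[0,1]$ such that $F$ is a cobordism from $\bigcup A_i$ to $A$, and $F'$ is a cobordism from $\bigcup A_i'$ to $A'$.*

*Proof.* The band moves give a connected planar cobordism $\Sigma$ from $L$ to $K$. It retracts onto the union of $L$ and some arcs, so the zero framings of the $L_i$ extend to a normal framing of $\Sigma$. Since $\Sigma$ is disjoint from its push-off, the induced framing of $K$ is
$$\operatorname{lk}(K,K^+)=\sum_{i,j}\operatorname{lk}(L_i,L_j^+)=t.$$
Use this framing to identify a neighbourhood of $\Sigma$ with $\Sigma\times D^2$.

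Model $\Sigma$ as a round sphere with $n+1$ small round holes centred on the equator. Let $h:\Sigma\to\mathbb R$ be the height function. For small $\eta>0$, the set $\{|h|\le\eta\}$ consists of $n+1$ strips on which $h$ is a product projection. Each of $\{h\ge\eta\}$ and $\{h\le-\eta\}$ is a disk that meets every boundary circle in one arc.

Let $\alpha\cup\alpha'\subset\mathbb R\times D^2$ be a clasp. That is, $\alpha$ is a U-shaped line with both ends going to $+\infty$, and $\alpha'$ is one with both ends going to $-\infty$. They hook once inside $(-\eta,\eta)\times D^2$ and are vertical elsewhere. Put
$$F=(h\times\mathrm{id})^{-1}(\alpha),\qquad F'=(h\times\mathrm{id})^{-1}(\alpha').$$
These are disjoint properly embedded surfaces in $\Sigma\times D^2$.

The surface $F$ consists of two parallel copies of the disk $\{h\ge\eta\}$, joined along each of the $n+1$ arcs of $h^{-1}(\eta)$. It is therefore the double of a $2(n+1)$-gon along alternate sides, which is a sphere with $n+1$ holes. The same holds for $F'$.

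Over a boundary circle $c$ of $\Sigma$, the boundaries of $F$ and $F'$ are two circles in $c\times D^2$, forming the union of a clasp and its reflection. This is the Bing double of $c$ for the product framing. ∎

**Lemma 10.** *Let $P_n$ be the star-shaped plumbing of spheres with a central vertex of weight $1$ and $n$ leaves of weight $n+1$. Then $P_n$ is positive definite, and $\partial P_n$ is also the oriented boundary of a negative-definite 4-manifold $Z_n$.*

*Proof.* The plumbing is positive definite because $1-\frac n{n+1}>0$.

Blow down the central vertex. This presents $\partial P_n$ as surgery on the closure of a left-handed full twist on $n$ strands, with every framing equal to $n$. Each pair of components crosses twice, negatively. For each pair $i<j$, change the crossing at which component $i$ passes under component $j$. The resulting diagram is layered, so it represents an unlink.

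Conversely, start with this unlink and give every component framing $+1$. At each changed crossing add a small $(-1)$-framed circle, with linking numbers $+1$ and $-1$ with the two strands. Blowing down such a circle restores the negative crossing and raises both framings by $1$. Blowing down all of them recovers the full twist, with framings $1+(n-1)=n$. So $\partial P_n$ has a surgery diagram with linking matrix
$$\begin{pmatrix}I&G\\G^{\mathsf T}&-I\end{pmatrix},$$
whose first block belongs to an unlink. Blow down that unlink instead. What remains is a diagram of $\partial P_n$ with the negative-definite linking matrix $-I-G^{\mathsf T}G$. Let $Z_n$ be its trace. ∎

*Proof of Proposition 8.* Put
$$Y_0=S^3_{1/(n+1)}(B(L)),\qquad Y_1=S^3_1(A\cup A').$$
Proposition 6 gives $d(Y_0)=\omega(L)$. Blowing down $A'$ gives $Y_1=S^3_1(Wh_+(K,t))$. By (F1), it suffices to construct a cobordism from $Y_0$ to $Y_1$ with $b^+=0$. The construction is motivated by the cobordisms of Owens and Strle [OwS] for surgeries on connected sums.

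Present $Y_0$ by giving each of the $2n$ components of $B(L)$ framing $0$ and a meridian of framing $-(n+1)$. Attach the corresponding 2-handles to the bottom of $S^3\times[0,1]$. Attach $(+1)$-framed 2-handles along $A$ and $A'$ to the top. This gives a cobordism $W_0$ from $Y_0$ to $Y_1$. The bottom handles appear with reversed orientation, so the intersection form of $W_0$ is
$$\begin{pmatrix}0&-1\\-1&n+1\end{pmatrix}^{\oplus 2n}\oplus\langle1\rangle^{\oplus2}.$$
Thus $b^+(W_0)=2n+2$.

Cap off $F$ with the cores of the handles attached along $A,A_1,\dots,A_n$. This gives an embedded sphere $S$. Its square is $+1$, because the $A_i$ have zero framings and zero linking numbers.

The meridian of $A_i$ bounds a small disk. Push its interior slightly into $S^3\times[0,1]$, and cap it with the core of the meridian's handle. This gives a sphere of square $n+1$ that meets $S$ transversely once. These $n$ spheres are disjoint, so their union with $S$ has neighbourhood $P_n$.

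The same construction with $F'$ gives a second copy of $P_n$, disjoint from the first.

Since $\partial P_n$ is a rational homology sphere, $b^+$ is additive when we cut or glue along it. The two plumbings account for $2(n+1)=b^+(W_0)$ positive dimensions, so their complement has $b^+=0$. Replacing each plumbing by $Z_n$ gives the required cobordism. ∎

**Proof of Theorem 1.** The hypothesis says that $t=2\operatorname{lk}(L_0)<2\tau(K)$. Proposition 8 and (1) give $\omega(L_0)<0$. Apply Proposition 7. ∎

**Proof of Corollary 4.** If all clasps are positive, apply Theorem 1.

Suppose that a component $C$ of $L$ receives a negative clasp. Then $Wh_-(C)$ is obtained from $B(C)=A\cup A'$ by blowing down $A'$ with framing $-1$. The link $L\setminus C$ is an unlink, possibly empty, and $A$ is an unknot lying in a ball in $\nu C$. Hence $A$ and the Whitehead doubles of the other components form an unlink, which bounds disjoint disks in $B^4$.

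Attach a $(-1)$-framed 2-handle along the unknot $A'$. The result is a punctured $\overline{\mathbb{CP}}{}^2$, in which these disks bound the given Whitehead double. They are null-homologous because their boundaries have linking number zero with $A'$. ∎

## 5. Proof of Theorem 2

We may assume that $L$ itself is of kind (i), (ii) or (iii). By Proposition 7, it suffices to show that $\omega(L)<0$ or $\omega(\bar L)<0$. The last sentence of the theorem then follows by taking mirrors.

### A criterion from diagrams

For an oriented diagram $D$, let $w(D)$ be the writhe and $s(D)$ the number of Seifert circles. Let $s_+(D)$ be the number of components of the Seifert graph after all negative edges are deleted, and define $s_-(D)$ symmetrically.

The Kawamura–Lobb inequality, in the form proved for slice-torus invariants in [Lw, Theorem 5], says that a diagram $D$ of a knot $K$ satisfies
$$2\tau(K)\ge w(D)-s(D)+2s_+(D)-1.\tag{2}$$

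For a diagram of an $n$-component link $L$, let $w_0(D)=w(D)-2\operatorname{lk}(L)$ be the signed number of self-crossings. Put
$$e(D)=w_0(D)-s(D)+2s_+(D)+n-2 .$$

**Lemma 11.** *If $L$ has a connected diagram $D$ with $e(D)>0$, then $L$ has a fusion $K$ with $\tau(K)>\operatorname{lk}(L)$. Hence $\omega(L)<0$.*

*Proof.* If $n>1$, choose a crossing between different components. If it is positive, add a second positive crossing next to it, between the same two Seifert circles. If it is negative, replace it by its oriented smoothing.

Either operation is an oriented band move that joins two components. It raises $w$ by one, preserves $s$ and $s_+$, and leaves the diagram connected. After $n-1$ steps we have a fusion $K$, and (2) gives
$$2\tau(K)\ge w(D)+(n-1)-s(D)+2s_+(D)-1=2\operatorname{lk}(L)+e(D).$$
The last assertion follows from Proposition 8 and (1). ∎

### Case (i)

By Dehornoy's theorem [De], a nontrivial braid has a word in which some generator $\sigma_i$ occurs, and occurs with only one sign. (For a related use of this theorem, see [Pl].) After taking the mirror if necessary, assume that this sign is negative.

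Append $\sigma_j\sigma_j^{-1}$ for every $j\ne i$. The closed braid diagram is connected and has $s=n$ and $s_+=2$. Since the braid is pure, $w_0=0$. Thus $e=2$, and Lemma 11 applies.

If one generator occurs only negatively and another only positively, the argument applies to both $L$ and $\bar L$. For example, both clasp signs are obstructed for the closure of $(\sigma_1\sigma_2^{-1})^{3k}$, for every $k\ge1$. The case $k=1$ is the Borromean rings.

### Case (ii)

A diagram is *homogeneous* if, in each block of its Seifert graph, all edges have the same sign. Alternating diagrams are homogeneous [Cr].

Let $D$ be a homogeneous diagram of $L$. It is connected because $L$ is non-split. A spanning tree of its Seifert graph is a union of spanning trees of the blocks. It therefore has $s-s_+$ positive edges and $s-s_-$ negative edges. It has $s-1$ edges in all, so $s_++s_-=s+1$. Hence
$$e(D)+e(\bar D)=-2s+2(s_++s_-)+2n-4=2n-2>0.$$
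Lemma 11 applies to $D$ or to $\bar D$.

### Case (iii)

We use a special case of the relative adjunction inequality of Hedden and Raoux [HR, Theorem 1], in which the outgoing knot is a small unknot. Let $W$ be a cobordism from $S^3$ to $Y$, and suppose that $\widehat F_{W,\mathfrak t}:\widehat{HF}(S^3)\to\widehat{HF}(Y)$ is nonzero. If a knot $K_1$ in the incoming $S^3$ bounds a disk $\Delta\subset W$, then
$$|\langle c_1(\mathfrak t),[\Delta]\rangle|+[\Delta]^2\le2\tau(K_1).\tag{3}$$

**Lemma 12.** *For every pattern $P$ with winding number $q$,*
$$\tau(P(T))\ge\tau(P(\bar T))+|q|.$$

*Proof.* The knot $J=T\#T$ has a Legendrian representative with $(tb,\mathrm{rot})=(3,0)$. Two stabilizations give one with $(tb,\mathrm{rot})=(1,2)$. So the $0$-framed 2-handle cobordism $W$ from $S^3$ to $S^3_0(J)$ is Stein. The first Chern class of its canonical spin$^c$ structure $\mathfrak t$ evaluates to $2$ on a generator of $H_2(W)=\mathbb Z$.

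The map induced by $(W,\mathfrak t)$, turned upside down, carries the contact class of $S^3_0(J)$ to the nonzero contact class of $S^3$ [Gh, §2]. These classes in $HF^+$ come from $\widehat{HF}$, so the corresponding map on $\widehat{HF}$ is nonzero too. By duality, $\widehat F_{W,\mathfrak t}\neq0$.

Let $Q$ be any pattern with winding number $q$. Place $K_1=Q(J)\#{-Q(O)}$ in the attaching region of the 2-handle, with the second summand tied locally. In the boundary of the handle $D^2\times D^2$, this knot is $Q(O)\#{-Q(O)}$ up to mirroring. It therefore bounds a disk in the handle.

So $K_1$ bounds a disk in $W$ that represents $\pm q$ times the generator and has square zero. By (3),
$$\tau(Q(J))-\tau(Q(O))\ge|q|.$$
Now take $Q(\,\cdot\,)=P(\bar T\#\,\cdot\,)$. Then $Q(O)=P(\bar T)$, and $Q(J)$ is concordant to $P(T)$. ∎

Let $L=L_1\cup L_2$, with $L_1$ unknotted and linking number $q\neq0$. Regard $L_2$ as a pattern $P$ in the exterior of $L_1$. Inserting $(T,0)$ at $L_1$ turns $L_2$ into $P(T)\subset S^3$ and preserves its zero framing. Proposition 6, applied to $L$ and to $P(T)$, gives the first of the following equalities, and the second follows in the same way:
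$$\omega(L)=\omega(P(T)),\qquad \omega(\bar L)=\omega\big(\overline{P(\bar T)}\big).$$
By Lemma 12, either $\tau(P(T))>0$ or $\tau(P(\bar T))<0$. By (1), either $\omega(L)<0$ or $\omega(\bar L)<0$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

We may assume that $L=L_1\cup L_2\cup L_3$ is itself Brunnian. The hypothesis is preserved by mirroring, so it suffices to treat $Wh_+(L)$.

Gorsky, Lidman, Liu and Moore [GLLM] prove that
$$d_{\mathbb Q}(S^3_1(L))\le-2\tag{4}$$
for every algebraically split three-component link with $\bar\mu(123)\ne0$ whose two-component sublinks are $\mathbb Q$-L-space links. Unlinks are such links, so (4) holds for $L$.

As in [L1], we use two facts about branched covers.

* If a link is slice in a $\mathbb Z/2$-homology ball, then so is its preimage in the double cover branched along one component [L1, §2.3].
* The double cover of $S^3$ branched along $Wh_+(C)$ is $S^3_{1/2}(C\#C^r)$; see [MO]. The exterior of $C$ lifts to two copies of itself, namely the exteriors of the two summands.

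Suppose that $Wh_+(L)$ is slice. Take the double cover branched along $Wh_+(L_1)$, and keep only the lifts of the other two components that lie in the first copy of the exterior of $L_1$. Since $L_1$ is unknotted, we find that
$$Wh_+(L_2\cup L_3)\subset S^3_{1/2}(L_1)\cong S^3$$
is slice in a $\mathbb Z/2$-homology ball. These doubles are still untwisted, because all linking numbers vanish. The image of $L_2$ is still unknotted, because $L_1\cup L_2$ is an unlink.

Repeat this step with $L_2$. Let $C$ be the image of $L_3$ in $S^3_{1/2}(L_1\cup L_2)\cong S^3$. Then $Wh_+(C)$ is slice in a $\mathbb Z/2$-homology ball. One more branched cover shows that $Y=S^3_{1/2}(C\#C^r)$ bounds a rational homology ball. Hence $d_{\mathbb Q}(Y)=0$.

The manifold $Y$ is $1/2$-surgery on an algebraically split five-component link: the connected sum of $L$ and its reverse along their third components. Since $L_3$ is unknotted, this link contains $L$ as a sublink.

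For an algebraically split link, $d_{\mathbb Q}$ of surgery with coefficients $1/k_j$, where $k_j\ge0$, is non-increasing in each $k_j$. Indeed, raising $k_j$ by one is $(+1)$-surgery on a longitude. The trace of that surgery, with its orientation reversed, is a negative-definite cobordism from the new manifold to the old one, so (F1) applies.

Lower $k_j$ from $2$ to $1$ on the components of $L$, and from $2$ to $0$ on the other two. This gives
$$0=d_{\mathbb Q}(Y)\le d_{\mathbb Q}(S^3_1(L)),$$
contradicting (4). ∎

## References

[CC] A. Cavallo, C. Collari, *Slice-torus concordance invariants and Whitehead doubles of links*, Canad. J. Math. 72 (2020).

[CG] T. Cochran, R. Gompf, *Applications of Donaldson's theorems to classical knot concordance, homology 3-spheres and property P*, Topology 27 (1988).

[CHH] T. Cochran, S. Harvey, P. Horn, *Filtering smooth concordance classes of topologically slice knots*, Geom. Topol. 17 (2013).

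[Cr] P. Cromwell, *Homogeneous links*, J. London Math. Soc. 39 (1989).

[De] P. Dehornoy, *Braid groups and left distributive operations*, Trans. Amer. Math. Soc. 345 (1994).

[Fr] M. Freedman, *Whitehead₃ is a "slice" link*, Invent. Math. 94 (1988).

[Gh] P. Ghiggini, *Ozsváth–Szabó invariants and fillability of contact structures*, Math. Z. 253 (2006).

[GLLM] E. Gorsky, T. Lidman, B. Liu, A. H. Moore, *Triple linking numbers and Heegaard Floer homology*, arXiv:2006.15484.

[He] M. Hedden, *Knot Floer homology of Whitehead doubles*, Geom. Topol. 11 (2007).

[HKMP] M. Hedden, M. H. Kim, T. Mark, K. Park, *Irreducible 3-manifolds that cannot be obtained by 0-surgery on a knot*, Trans. Amer. Math. Soc. 372 (2019).

[HR] M. Hedden, K. Raoux, *Knot Floer homology and relative adjunction inequalities*, arXiv:2009.05462.

[HW] J. Hom, Z. Wu, *Four-ball genus bounds and a refinement of the Ozsváth–Szabó tau invariant*, J. Symplectic Geom. 14 (2016).

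[KP] M. H. Kim, K. Park, *An infinite-rank summand of knots with trivial Alexander polynomial*, arXiv:1604.04037.

[KS] M. Kuzbary, R. Stees, *Zero surgeries on links*, arXiv:2612.08320.

[L1] A. S. Levine, *Slicing mixed Bing–Whitehead doubles*, J. Topol. 5 (2012); arXiv:0912.5222.

[L2] A. S. Levine, *Knot doubling operators and bordered Heegaard Floer homology*, J. Topol. 5 (2012); arXiv:1008.3349.

[LR] A. S. Levine, D. Ruberman, *Generalized Heegaard Floer correction terms*, Proc. Gökova Geometry–Topology Conference 2013.

[Lw] L. Lewark, *Rasmussen's spectral sequences and the $\mathfrak{sl}_N$-concordance invariants*, Adv. Math. 260 (2014).

[MO] C. Manolescu, B. Owens, *A concordance invariant from the Floer homology of double branched covers*, Int. Math. Res. Not. (2007).

[NW] Y. Ni, Z. Wu, *Cosmetic surgeries on knots in $S^3$*, J. Reine Angew. Math. 706 (2015).

[OS] P. Ozsváth, Z. Szabó, *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173 (2003).

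[OwS] B. Owens, S. Strle, *Dehn surgeries and negative-definite four-manifolds*, Selecta Math. 18 (2012).

[Pl] O. Plamenevskaya, *Braid monodromy, orderings and transverse invariants*, Algebr. Geom. Topol. 18 (2018).

[Sa] K. Sato, *The $\nu^+$-equivalence classes of genus one knots*, arXiv:1907.09116.
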